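\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Pcl}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Sl}{Sl}

\title[The Hardness of Enumerating Quadrilateral Solution Sets]
{The Hardness of Enumerating Quadrilateral Solution Sets in Normal Surface Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many algorithms in $3$--manifold topology spend most of their time listing
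vertex normal surfaces, and the fastest methods do this in Tollefson's
quadrilateral coordinates. The list can be long, so the natural goal is a
running time that is polynomial in the sizes of the triangulation and the list
together. We prove that no algorithm achieves this unless $\Pcl=\NP$, and that
it is $\coNP$--complete to decide whether a given list is complete. Both results
hold even for one-vertex triangulations of the $3$--sphere of treewidth at most
three. The proof constructs triangulations in which every quadrilateral vertex
normal surface can be found in polynomial time, apart from those that encode
solutions to an exact cover problem.
\end{abstract}

\maketitle

\section{Introduction} \label{s-intro}

Normal surfaces are the main tool for solving decision problems about
$3$--manifolds. Haken used them to recognise the unknot \cite{haken}, and later
algorithms use them to detect incompressible surfaces \cite{jo} and to compute
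prime and JSJ decompositions \cite{jt}. These algorithms have a common core. The
normal surfaces in a triangulation with $n$ tetrahedra are encoded as points of
a polytope. One lists the vertices of this polytope that describe embedded
surfaces, and then inspects the list. The listing is the expensive step.

There are two coordinate systems in which to carry it out. Haken's has dimension
$7n$ and yields the \emph{standard solution set}. Tollefson's \cite{tollefson}
has dimension $3n$ and yields the \emph{quadrilateral solution set}. Burton
\cite{convert} showed how to convert the second set into the first, and found
that in practice the cost of conversion is negligible. The practical enumeration
of either set therefore rests on the enumeration of the quadrilateral solution
set.

Solution sets can be exponentially large \cite{complexity,bps}, but those that
occur in practice are much smaller than the general bounds allow. The important
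question is therefore whether they can be listed in time polynomial in $n$ and
the number of vertices found. An algorithm that does this is called
\emph{output-polynomial}. Burton conjectured that his conversion algorithm is
output-polynomial \cite[Conjecture~5.16]{convert}. For the enumeration itself,
he pointed out that a very small solution set can take a very long time to
compute, and he traced this to the intermediate lists of the double description
method \cite{dd}. The later tree traversal algorithm \cite{tree} does without
these lists, but it has no output-polynomial bound either.

We show here that the difficulty belongs to the problem, and that no change of
algorithm can remove it unless $\Pcl=\NP$. Our main results are the following:
\begin{itemize}
\item Theorem~\ref{t-main}, which shows that it is $\coNP$--complete to decide
whether a given list is the whole quadrilateral solution set, and that this set
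has no output-polynomial enumeration algorithm unless $\Pcl=\NP$;
\item Corollary~\ref{c-face}, which rules out in the same way an
output-polynomial algorithm for the part of the standard solution set that lies
in a prescribed face;
\item Corollary~\ref{c-slope}, which shows that it is $\NP$--hard to decide
whether a triangulated solid torus contains a normal surface with a given
boundary slope.
\end{itemize}
The first two results hold for one-vertex triangulations of the $3$--sphere, and
all three hold at treewidth at most three. The hardness is thus not caused by
complicated topology. Nor can it be avoided by the methods that make many other
problems tractable on triangulations of bounded treewidth \cite{courcelle}.

The closest earlier work is that of Burton and He \cite{bh}. They prove
$\NP$--completeness for an abstract model of the search for normal spheres and
discs, and for the search for a connected spanning central surface. Results of
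this kind do not bound the cost of enumeration in terms of the output, since a
desired surface may be hard to find simply because it is hidden in a long list.
In polyhedral computation, Bremner \cite{bremner} showed that incremental methods
are not output-polynomial, and Khachiyan, Boros, Borys, Elbassioni and Gurvich
\cite{kbbeg} proved that listing the vertices of an unbounded polyhedron is
hard. Like them, and like Lawler, Lenstra and Rinnooy Kan \cite{llr}, we proceed
by showing that the completeness of a list is hard to decide.

This approach requires control over \emph{all} of the quadrilateral vertex normal
surfaces, of every genus, in a large triangulation. We obtain it by using only
three kinds of piece, joined along one-vertex tori. The pieces are the layered
tetrahedra and solid tori studied by Jaco and Sedgwick \cite{js} and by Jaco and
Rubinstein \cite{layered}, together with the prism that is commonly used to
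triangulate Seifert fibred spaces. A prism adds the boundary slopes of two
surfaces, and so a chain of prisms can encode a subset sum problem with rational
entries. As Wojtczak \cite{wojtczak} observed, such problems remain hard when all
numerators and denominators are small. The obstacle is that the pieces also
carry many unwanted slopes, which could combine in exponentially many ways. We
overcome it by building solid tori in which a wide gap separates the wanted
slopes from all others (Theorem~\ref{t-gap}).

We do not settle whether the \emph{entire} standard solution set can be
enumerated in output-polynomial time, and we do not address Burton's conjecture
on conversion. In standard coordinates, surfaces in distant parts of a
triangulation can combine to form new vertices, and our bound on the size of the
output no longer applies.

Section~\ref{s-normal} recalls the necessary normal surface theory.
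Section~\ref{s-blocks} describes the pieces, and Section~\ref{s-basic} describes
the quadrilateral solution set of any triangulation built from them.
Section~\ref{s-gap} constructs the solid tori with gaps, and
Section~\ref{s-hard} gives the reduction and proves the main results. An appendix
collects the notation.

\section{Normal Surfaces} \label{s-normal}

We first fix terminology, following \cite[Section~2]{convert}. We then rewrite
quadrilateral coordinates in terms of weights on edges, which is the form in
which they will be used.

\begin{defn}[Triangulation]
A \emph{triangulation} is a set of $n$ tetrahedra, some or all of whose faces are
glued in pairs to form a compact $3$--manifold. Distinct vertices, edges or
faces of one tetrahedron may be identified.

The triangulation has \emph{treewidth at most $k$} if we can assign a set of at
most $k+1$ tetrahedra to each node of some tree so that (i)~the nodes containing
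any one tetrahedron form a non-empty subtree, and (ii)~any two tetrahedra that
share a face occur together at some node.
\end{defn}

\begin{defn}[Admissible Vector]
Each tetrahedron has four types of normal triangle and three types of normal
quadrilateral. A vector in $\R^{7n}$, with one coordinate for each type, is
\emph{admissible} if (i)~it is non-negative, (ii)~it induces the same number of
normal arcs of each type on the two sides of each internal face, and (iii)~it
uses at most one quadrilateral type in each tetrahedron. A vector in $\R^{3n}$
is \emph{admissible} if it is obtained from one of these by deleting the triangle
coordinates.
\end{defn}

The admissible integer vectors in $\R^{7n}$ correspond to the embedded normal
surfaces \cite{haken}. The admissible vectors in $\R^{3n}$ are exactly the
vectors that satisfy (i), (iii) and a system of linear equations called the
\emph{quadrilateral matching equations}; see \cite{tollefson} and
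\cite[Section~3]{convert}.

\begin{defn}[Solution Sets]
The non-negative solutions to the quadrilateral matching equations whose
coordinates sum to $1$ form a polytope. The \emph{quadrilateral solution set} is
the set of admissible vertices of this polytope. The \emph{standard solution set}
is defined in the same way in $\R^{7n}$, using the equations~(ii).
\end{defn}

We write $\supp\q$ for the set of non-zero coordinates of $\q$. The next lemma
records standard facts about the faces of a polytope; compare
\cite[Lemmata~4.1 and~4.3]{convert}.

\begin{lemma} \label{l-vertex}
Let $\q\in\R^{3n}$ be non-zero and admissible.
\begin{enumerate}[(i)]
\item The vector $\q$ is a multiple of a member of the quadrilateral solution set
if and only if every admissible vector supported in $\supp\q$ is a multiple of
$\q$. This happens exactly when the solutions to the matching equations that are
supported in $\supp\q$ form a line, and so it can be tested in polynomial time.
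\item The vector $\q$ is a positive combination of members of the quadrilateral
solution set, each supported in $\supp\q$.
\end{enumerate}
\end{lemma}

\begin{defn}[Weighting] \label{d-weighting}
A \emph{weighting} $w$ assigns a real number to each edge of a triangulation.
Each quadrilateral type $Q$ in a tetrahedron misses one pair of opposite edges
$e,e'$, and we put $\sigma_Q=w(e)+w(e')$. The weighting is \emph{balanced} if in
every tetrahedron the largest of the three sums $\sigma_Q$ is attained at least
twice.

For a balanced weighting we define $\q(w)\in\R^{3n}$ by giving each type $Q$ the
coordinate $\frac12(\sigma_{\max}-\sigma_Q)$, where $\sigma_{\max}$ is the
largest sum in its tetrahedron. We say that $w$ \emph{uses} the quadrilaterals in
$\supp\q(w)$.
\end{defn}

Adding a constant to $w$ does not change $\q(w)$. The following is well known.

\begin{lemma} \label{l-weights}
The admissible vectors in $\R^{3n}$ are exactly the vectors $\q(w)$ for balanced
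weightings~$w$.
\end{lemma}

\begin{proof}
Given an admissible vector in $\R^{7n}$, let $w(e)$ be the sum of the coordinates
of the discs that meet $e$ in any one tetrahedron around it. Then $\sigma_Q$ is
the sum of the four triangle coordinates, plus twice the coordinates of the two
quadrilateral types other than $Q$. So $w$ is balanced, and $\q(w)$ is the vector
of quadrilateral coordinates.

Conversely, let $w$ be balanced. In each tetrahedron, subtract from $w$ the
weights contributed by the quadrilaterals of $\q(w)$. The three sums become
equal, so the remaining weight on each edge $ij$ is $t_i+t_j$ for unique reals
$t_0,\ldots,t_3$. These are non-negative once a large constant is added to $w$,
and we take them as triangle coordinates. The arcs on a face are determined by
the weights of its edges, so the resulting vector is admissible.
\end{proof}

\section{Blocks and Sums} \label{s-blocks}

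Our triangulations are built from blocks, each of which has a single boundary
torus. In this section we recall how slopes on this torus are described, and we
define three ways of constructing blocks.

A \emph{slope} is an element of $\R\cup\{\infty\}$. Rational slopes
$\alpha/\beta$ are written in lowest terms, with $\infty=1/0$, and we put
$\den(\alpha/\beta)=\beta$. The \emph{distance} between $\alpha/\beta$ and
$\alpha'/\beta'$ is $|\alpha\beta'-\alpha'\beta|$. A \emph{Farey triangle}
consists of three slopes at pairwise distance $1$. A \emph{flip} replaces one of
them by the only other slope that forms a Farey triangle with the remaining two.

For each rational $s\in(0,1)$ there is a unique shortest sequence of flips from
$\{0,1,\infty\}$ to a triangle containing $s$. The finite slopes that occur in
this sequence, including $s$, are the \emph{ancestors} of $s$. We use two
elementary facts.
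\begin{enumerate}[(F1)]
\item The sequence has fewer than $\den s$ flips. Every ancestor $t\neq s$ lies
in $[0,1]$ and satisfies $\den t<\den s$ and $|t-s|\leq 1/\den t$.
\item If $t$ and $t'$ are finite slopes at distance $1$, then every rational
strictly between them has denominator at least $\den t+\den t'$.
\end{enumerate}

\begin{defn}[Block] \label{d-block}
A \emph{block} is a one-vertex triangulation of a compact orientable
$3$--manifold whose boundary is a torus, together with a \emph{marking} that
identifies the first homology of this torus with $\Z^2$. The boundary has three
edges, whose slopes form a Farey triangle. Any assignment of the slopes of a
Farey triangle to these edges comes from a marking. The block is
\emph{normalised} if its triangle is $\{0,1,\infty\}$.

We consider only blocks obtained by the following constructions, and by changes
of marking.
\begin{enumerate}[(a)]
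\item \emph{Base.} Glue face $012$ of a single tetrahedron to face $123$. The
result is a solid torus with edges $e_1=01=12=23$, $e_2=02=13$ and $e_3=03$,
whose meridian has distance $i$ from $e_i$. The pairs of opposite edges are
$(e_1,e_1)$, $(e_2,e_2)$ and $(e_1,e_3)$.

\item \emph{Layering.} Given a block with boundary edges $a,b,c$, glue two faces
of a new tetrahedron to the two boundary faces, with their common edge along $c$.
The manifold and its marking are unchanged, and a new edge $d$ replaces $c$ on
the boundary by a flip. The pairs of opposite edges are $(a,a)$, $(b,b)$ and
$(c,d)$.

\item \emph{Sum.} Take the tetrahedra $[k,k+1,k+2,k+3]$ for $k\in\Z$, with
consecutive ones sharing a face, and divide by the translation $k\mapsto k+3$.
The result is the \emph{prism}, a triangulation of $(\text{triangle})\times S^1$
with three tetrahedra. Its edges are
\[ a_k=[k,k+1],\qquad b_k=[k+1,k+3],\qquad r_k=[k,k+3]\qquad (k\bmod 3). \]
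Its boundary consists of three annuli $A_k$, where $A_k$ contains $a_k$ and $b_k$
and is bounded by $r_k$ and $r_{k+1}$.

Given normalised blocks $X_1$ and $X_2$, glue $A_k$ to $\partial X_k$ for
$k=1,2$, sending $r_k$ and $r_{k+1}$ to the edge of slope $\infty$, $a_k$ to the
edge of slope $0$, and $b_k$ to the edge of slope $1$. The three edges $r_k$
become a single edge $r$, and $A_3$ becomes the boundary. Mark it by giving
$r,b_3,a_3$ the slopes $\infty,0,1$ respectively. The result is the \emph{sum}
$X_1\oplus X_2$.
\end{enumerate}
\end{defn}

\begin{lemma} \label{l-sum}
The sum $X_1\oplus X_2$ is a normalised block. If $X_1$ and $X_2$ are solid tori
with meridians $0$ and $\mu$, in either order, then $X_1\oplus X_2$ is a solid
torus with meridian $\mu$.
\end{lemma}

\begin{proof}
Suppose that we glue each $A_k$ only to the complement in $\partial X_k$ of a
thin annulus around the edge of slope $\infty$. This gives an orientable manifold
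whose boundary torus consists of $A_3$ and the two thin annuli. The sum is
obtained from it by collapsing the thin annuli to a circle, which does not change
its homeomorphism type. All vertices are identified, so the sum is a block.

Topologically, we have joined $X_1$ to $X_2$ along an annulus of slope $\infty$.
If $X_1$ is a solid torus with meridian $0$ then this annulus is longitudinal in
$X_1$, and so the sum is homeomorphic to $X_2$. In homology we have
$r=a_k+b_k=a_1+a_2+a_3$ and $a_1=0$. Hence $b_3=a_2$ and $a_3=b_2$, and the
meridian keeps its slope. The other order is symmetric.
\end{proof}

\begin{defn}[Cells and Interfaces]
An \emph{assembled triangulation} is a closed triangulation obtained by gluing
two normalised blocks along their boundaries, matching edges of equal slope. Its
\emph{cells} are the base tetrahedra, layered tetrahedra and prisms used to build
it. Its \emph{interfaces} are the boundaries of the blocks that occur during the
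construction.

A base cell meets one interface, a layering cell meets two, and a prism meets
three. These are its \emph{ports}. The port that is created with the cell is
\emph{outgoing}, and the others are \emph{incoming}. The cells in the blocks
attached at the incoming ports lie \emph{below} the cell.
\end{defn}

The cells and interfaces are the nodes and arcs of a tree.

\section{Basic Weightings} \label{s-basic}

In this section we describe the quadrilateral solution set of an assembled
triangulation. We analyse a single cell first (Lemma~\ref{l-local}). We then show
that every member of the solution set is obtained by fitting together a few kinds
of local solution along a subtree (Lemma~\ref{l-global}).

\subsection{A Single Cell}

\begin{defn}[State] \label{d-state}
The \emph{state} of a weighting on an interface is the triple of weights on its
edges, modulo the addition of a common constant.

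A vector $(x,y)\in\R^2$ defines a state by giving weight $|\beta y-\alpha x|$ to
the edge of slope $\alpha/\beta$. Every state arises in this way from a vector
that is unique up to sign, as we see by choosing the constant that makes the
largest weight equal to the sum of the other two. The \emph{slope} of a non-zero
state is $y/x$.
\end{defn}

Two non-zero states have the same slope exactly when they are positive multiples
of each other. By \emph{lowering} an edge we mean the weighting that is $-1$ on
this edge and $0$ elsewhere. On an interface containing the edge, the slope of
this weighting is the slope of the edge.

Because the cells form a tree, balanced weightings of the individual cells whose
states agree on every interface can be combined into one balanced weighting, by
adding a constant to each. Here a weighting of a prism always gives $r_1,r_2,r_3$
a common weight $w(r)$. The three tetrahedra of the prism then have the sums
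\begin{equation} \label{e-prism}
w(a_i)+w(a_j),\qquad w(b_i)+w(b_j),\qquad w(a_l)+w(r)
\qquad\quad(\{i,j,l\}=\{1,2,3\}).
\end{equation}

\begin{defn}[Elementary Weighting] \label{d-elem}
The \emph{elementary} weightings of a cell are the following, up to positive
scaling and the addition of constants.
\begin{enumerate}[(a)]
\item \emph{Ends.} On a base cell, any non-constant balanced weighting. On a
layering cell, the lowering of $d$ (a \emph{birth}) or of $c$ (a \emph{death}).
On a prism, the lowering of one edge $a_k$ or $b_k$.
\item \emph{Passes.} On a layering cell, the weighting given on all four edges by
a single non-zero vector $(x,y)$.
\item \emph{Vertical weightings.} On a prism, the weighting that is $1$ on
$a_i,b_i,a_j,b_j$ for some $i\neq j$, and $0$ elsewhere.
\item \emph{Horizontal weightings.} On a prism, the weighting
$H(x;y_1,y_2,y_3)$ with
\[ w(r)=x,\qquad w(a_k)=|y_k|,\qquad w(b_k)=|x-y_k|, \]
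where $y_1+y_2+y_3=x$ and $x>0$.
\end{enumerate}
\end{defn}

All of these are balanced. For a pass, this is the identity
$|\xi+\zeta|+|\xi-\zeta|=2\max(|\xi|,|\zeta|)$. For a horizontal weighting, the
weights are the distances between points $h_k$ on a line with
$h_{k+1}-h_k=y_k$, and for four points on a line the two larger sums agree. The
other cases are immediate. We note the following properties.
\begin{itemize}
\item An end has non-zero state at exactly one port, and it uses at least one
quadrilateral. An end on a prism has slope $0$ or $1$.
\item On a base cell with $w(e_1)=0$, the sums are $0$, $2w(e_2)$ and $w(e_3)$.
There are thus three ends, whose slopes are $e_2$, $e_3$ and the meridian.
\item A pass has the same slope at both ports. Births and deaths use the
quadrilateral that misses $c$ and $d$, which we call \emph{diagonal}. A pass
never uses it.
\item A vertical weighting has slope $\infty$ at two ports, and zero state at the
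third.
\item A horizontal weighting has finite slopes $u_1=y_1/x$ and $u_2=y_2/x$ at the
incoming ports, and these may be chosen freely. Its slope at the outgoing port is
$1-y_3/x=u_1+u_2$.
\end{itemize}

\begin{lemma} \label{l-local}
Let $w$ be a balanced weighting of a cell, with non-zero state at some port $P$.
Then there is an elementary weighting $w'$ such that
\begin{enumerate}[(i)]
\item $w'$ has non-zero state at $P$;
\item wherever $w'$ has non-zero state, so does $w$, with the same slope;
\item $\supp\q(w')\subseteq\supp\q(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a base cell we take $w'=w$.

Consider a layering cell. If $w(a)\neq w(b)$ then balance determines $w(d)$ from
the other three weights, so $w$ is a pass. Otherwise we may assume that
$w(a)=w(b)=0$, and balance says that $w(c)+w(d)\leq0$. If $w(c)>0$ then both
states have slope $d$, and if $w(d)>0$ then both have slope $c$. In either case
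we take the pass of this slope, which uses no quadrilateral. If
$w(c),w(d)\leq0$ then $w$ uses the diagonal quadrilateral, and we take the birth
or the death according to $P$.

Now consider a prism. Assume that $w(r)=0$, write $a_k$ and $b_k$ for the weights
of these edges, and put $\delta_k=a_k-b_k$. By (\ref{e-prism}), $w$ is balanced if
and only if for each $l$ one of the following holds, where $\{i,j,l\}=\{1,2,3\}$:
\begin{align*}
\mathrm{A}_l&:\quad a_l=b_i+b_j\ \text{ and }\ \delta_i+\delta_j\leq0;\\
\mathrm{B}_l&:\quad a_l=a_i+a_j\ \text{ and }\ \delta_i+\delta_j\geq0;\\
\mathrm{C}_l&:\quad a_l\leq a_i+a_j\ \text{ and }\ \delta_i+\delta_j=0.
\end{align*}
A choice of one condition for each $l$ defines a convex cone on which $\q$ is
linear. Up to permuting the indices there are ten such cones.

The cone $\mathrm{C}_1\mathrm{C}_2\mathrm{C}_3$ is given by $a_k=b_k$ together
with the triangle inequalities for $a_1,a_2,a_3$. It is generated by the three
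vertical weightings, and the lemma follows for any $w$ in this cone.

The other nine cones are solved in Table~\ref{tab-prism}. In each row $x\geq0$
and $y_1+y_2+y_3=x$. Substitution shows that, up to a constant, $w$ is the sum of
$H(x;y_1,y_2,y_3)$ and non-negative multiples of the lowerings in the last column.
(We allow $x=0$ in the formula for $H$.) Each summand lies in the same cone as
$w$, and so uses only quadrilaterals that $w$ uses. Moreover, $a_k$ is lowered
only when $y_k=0$, and $b_k$ is lowered only when $y_k=x$.

If $x>0$, it follows that the horizontal summand has the same slope as $w$ at all
three ports, and we take it as $w'$. If $x=0$, then $H(0;y_1,y_2,y_3)$ lies in
$\mathrm{C}_1\mathrm{C}_2\mathrm{C}_3$ and has zero state at every port where an
edge is lowered. We then take either the lowering at $P$, or a vertical summand
of $H(0;y_1,y_2,y_3)$ that is non-zero at $P$.
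\end{proof}

\begin{table}[htb]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l|l}
\em Cone & \em Equivalent conditions & $x$ & $(y_1,y_2,y_3)$ & \em Lowered\\
\hline
$\mathrm{A}_1\mathrm{A}_2\mathrm{A}_3$ &
 $b_k\leq0$,\ \ $a_l=b_i+b_j$ &
 $-b_1-b_2-b_3$ & $(-b_1,-b_2,-b_3)$ & \\
\hline
$\mathrm{B}_1\mathrm{A}_2\mathrm{A}_3$ &
 $b_1\geq0$,\ \ $a_2,a_3\leq0$,\ \ $a_1=a_2+a_3$, &
 $b_1-a_1$ & $(-b_1,-b_2,-b_3)$ & \\
 & $b_2=a_3-b_1$,\ \ $b_3=a_2-b_1$ & & & \\
\hline
$\mathrm{A}_1\mathrm{B}_2\mathrm{B}_3$ &
 $a_1=0$,\ \ $a_2=a_3\leq0$, &
 $|b_2|-a_2$ & $(x,-b_2,b_2)$ & $b_1$\\
 & $b_3=-b_2$,\ \ $b_1\leq-x$ & & & \\
\hline
$\mathrm{B}_1\mathrm{B}_2\mathrm{B}_3$ &
 $a_k=0$,\ \ $b_i+b_j\leq0$ &
 $\max(b_1,0)$ & $(-x,x,x)$ & $b_2,b_3$, and\\
 & [$b_1\geq b_2,b_3$] & & & $b_1$ if $x=0$\\
\hline
$\mathrm{C}_1\mathrm{A}_2\mathrm{A}_3$ &
 $b_1=0$,\ \ $b_2=a_3$,\ \ $b_3=a_2$, &
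 $|a_3|-a_2$ & $(0,-a_3,x+a_3)$ & $a_1$\\
 & $a_1\leq-x$\quad[$a_2\leq a_3$] & & & \\
\hline
$\mathrm{C}_1\mathrm{B}_2\mathrm{B}_3$ &
 $a_1=0$,\ \ $a_2=a_3\geq0$,\ \ $\delta_3=-\delta_2$, &
 $\delta_2$ & $(x,a_2+x,-a_2-x)$ & $b_1$\\
 & $b_1\leq-x$\quad[$\delta_2\geq0$] & & & \\
\hline
$\mathrm{C}_1\mathrm{A}_2\mathrm{B}_3$ &
 $a_1,b_1\leq0$,\ \ $a_2\geq0$,\ \ $a_3=a_1+a_2$, &
 $\delta_2$ & $(-b_1,a_2+x,b_1-a_2)$ & \\
 & $\delta_2=-\delta_3=-a_1-b_1$ & & & \\
\hline
$\mathrm{C}_1\mathrm{C}_2\mathrm{A}_3$ &
 $\delta_1=\delta_2=-\delta_3\leq0$, &
 $\delta_3$ & $(-b_1,-b_2,a_3+x)$ & \\
 & $b_1,b_2\geq0$,\ \ $a_3=b_1+b_2$ & & & \\
\hline
$\mathrm{C}_1\mathrm{C}_2\mathrm{B}_3$ &
 $\delta_1=\delta_2=-\delta_3\geq0$, &
 $\delta_1$ & $(a_1+x,a_2+x,-a_3-x)$ & \\
 & $a_1,a_2\geq0$,\ \ $a_3=a_1+a_2$ & & &
\end{tabular}
\medskip
\caption{Balanced weightings of a prism. Conditions in square brackets may be
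assumed by symmetry.}
\label{tab-prism}
\end{table}

\subsection{Blocks and Closed Triangulations}

\begin{defn}[Offered Slope] \label{d-offer}
A block $X$ \emph{offers} the slope $u$ if some balanced weighting of $X$ has
slope $u$ on $\partial X$. We write $\Sl(X)$ for the set of offered slopes.
\end{defn}

\begin{lemma} \label{l-offer}
\leavevmode
\begin{enumerate}[(i)]
\item A base block offers exactly $e_2$, $e_3$ and its meridian.
\item If $X'$ is obtained from $X$ by a layering that creates the edge $d$, then
$\Sl(X')=\Sl(X)\cup\{d\}$.
\item The block $X_1\oplus X_2$ offers $u_1+u_2$ for all finite
$u_1\in\Sl(X_1)$ and $u_2\in\Sl(X_2)$. Any other slope that it offers is $0$, $1$
or $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) was noted above. In (ii) and (iii), the stated slopes are obtained by
using a pass, a birth or a horizontal weighting on the new cell. To see that there
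are no others, apply Lemma~\ref{l-local} at the outgoing port of the new cell.
\end{proof}

\begin{defn}[Basic Weighting] \label{d-basic}
Let $w$ be a weighting of an assembled triangulation. A cell is \emph{active} if
$w$ is not constant on it, and an interface is \emph{active} if its state is
non-zero. We call $w$ \emph{basic} if the active cells and interfaces form a
non-empty connected subtree, and $w$ is elementary on each active cell.
\end{defn}

The leaves of this subtree are the ends of $w$, and its nodes of degree three are
the prisms on which $w$ is horizontal. The number of ends therefore exceeds the
number of horizontal prisms by two.

\begin{lemma} \label{l-global}
Let $\tri$ be an assembled triangulation.
\begin{enumerate}[(i)]
\item For every non-zero admissible $\q\in\R^{3n}$ there is a basic weighting
$w'$ with $\supp\q(w')\subseteq\supp\q$. In particular, every member of the
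quadrilateral solution set has the form $\q(w')$ for a basic weighting $w'$.
\item For fixed $k$, the basic weightings with at most $k$ ends can be listed in
polynomial time, up to scaling and the addition of constants.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\q=\q(w)$ as in Lemma~\ref{l-weights}. Since $\q\neq\mathbf 0$, the
state of $w$ is non-zero on some interface. Apply Lemma~\ref{l-local} to the two
cells that meet there. The resulting elementary weightings have the same slope on
this interface, so we may scale them to have the same state. If one of them is
non-zero at another port, then $w$ has the same slope there, and we continue into
the next cell in the same way.

The cells form a tree, so this process stops without reaching any cell twice. Give
the remaining cells constant weightings. The result is a basic weighting $w'$ with
$\supp\q(w')\subseteq\supp\q$. Since ends use quadrilaterals we have
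$\q(w')\neq\mathbf 0$, and the last claim follows from Lemma~\ref{l-vertex}.

(ii) Each cell has at most six kinds of end, so there are polynomially many ways
to choose at most $k$ ends. The active subtree must be the one that they span. At
a node of degree two the weighting must be a pass or vertical, and at a node of
degree three it must be horizontal. Root the subtree at one end. The slopes on all
active interfaces are determined by working from the other ends towards the root.
The states are then determined, up to a common factor, by working outwards from
the root. We compute them and discard the choice if it is inconsistent.
\end{proof}

\section{Blocks with Prescribed Slopes} \label{s-gap}

By Lemma~\ref{l-offer}, we can make a block offer any rational slope by layering
towards it. The block then offers all of the slopes that are created along the
way. In this section we use a single prism to avoid this, and obtain blocks that
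offer prescribed slopes and nothing else outside $[0,1]\cup\{\infty\}$.

We begin with layered solid tori. Let $j\geq3$, and let $\mu$ be a slope whose
distances from $1$, $1-\frac1j$ and $1-\frac1{j+1}$ are $1,2,3$ in some order.
Let $\Sigma$ be a finite set of rationals in $(0,1)$. Start with a base block that
has these three boundary slopes and meridian $\mu$. Layer along the shortest
sequence of flips to $\{0,1,\infty\}$. Then take each $s\in\Sigma$ in order of
non-increasing denominator, and layer along the shortest sequence to a triangle
containing $s$ and back again. We call the cell that creates $s$ on this excursion
the \emph{cell of $s$}, and we denote the final block by $V(j,\mu,\Sigma)$.

This block is a normalised solid torus with meridian $\mu$. By (F1), it has at
most $j+1+2\sum_{s\in\Sigma}\den s$ tetrahedra. By Lemma~\ref{l-offer} it offers
every member of $\Sigma$, and every finite slope that it offers is one of:
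\begin{equation} \label{e-torus}
\mu;\qquad 1;\qquad 1-\tfrac1i\ \ (1\leq i\leq j+1);\qquad
\text{an ancestor of a member of }\Sigma.
\end{equation}

\begin{theorem} \label{t-gap}
Let $Y$ be a set of one or two rationals greater than $1$, with numerators at most
$A$, and let $\mu\in\{0,\infty\}$. In time polynomial in $A$ we can build a
normalised block $G(Y,\mu)$ that contains exactly one prism, is a solid torus with
meridian $\mu$, and satisfies
\[ Y\ \subseteq\ \Sl(G(Y,\mu))\ \subseteq\ Y\cup[0,1]\cup\{\infty\}. \]
\end{theorem}

We call $G(Y,\mu)$ a \emph{gap block}. The idea is to choose a marking in which
the complement of $[0,1]$ becomes a tiny interval $J$. We then write each desired
slope as a sum of two fractions whose denominators are too small for any other sum
of offered slopes to fall in $J$.

\begin{proof}
\emph{Choice of parameters.}
Choose distinct primes $\ell_\eta$ between $4A$ and $16A$, one for each
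$\eta\in Y$, and let $L$ be the largest. For $\eta=\alpha/\beta$ the number
$2\alpha-\beta$ is invertible modulo $\ell_\eta$. By the Chinese remainder theorem
there is therefore an integer $N$ with $2L^3<N\leq2L^3+L^4$ such that, for each
$\eta\in Y$,
\[ D_\eta:=(2\alpha-\beta)N+(\alpha-\beta)\ \equiv\ \ell_\eta
   \pmod{\ell_\eta^2}. \]
Define
\[ z_-=1-\frac1N,\qquad z=1-\frac2{2N+1},\qquad z_+=1-\frac1{N+1},\qquad
   \varphi(u)=1-\frac{2u-1}{(2u-1)N+u-1}. \]
The map $\varphi$ lies in $\mathrm{PGL}_2(\Z)$, and it sends $1,\infty,0$ to
$z_-,z,z_+$. It therefore takes the slopes outside $[0,1]$ onto the open interval
$J=(z_-,z_+)$. This interval has length less than $1/N^2$, and by (F2) every
rational in it has denominator greater than $2N$.

The slope $\varphi(\eta)\in J$ has denominator $D_\eta$, which is divisible by
$\ell_\eta$ exactly once. By partial fractions we can write
\[ \varphi(\eta)=s_\eta+t_\eta,\qquad s_\eta\in(0,1),\quad
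   \den s_\eta=\ell_\eta,\quad \den t_\eta\leq D_\eta/\ell_\eta<N. \]
Here $t_\eta\in(0,1)$, because $s_\eta\leq1-1/\ell_\eta<z_-$.

\emph{Construction.}
Let $V_1=V(3,0,\{s_\eta\})$. Let $V_2=V(N-2,z_+,\{t_\eta\})$ if $\mu=0$, and let
$V_2=V(N-1,z,\{t_\eta\})$ if $\mu=\infty$. In each case the required distances are
$1,2,3$ in some order. Form $V_1\oplus V_2$, layer along the shortest sequence of
flips to $\{z_-,z,z_+\}$, and change the marking by $\varphi^{-1}$. This is
$G(Y,\mu)$. It is normalised and has polynomial size, and by Lemma~\ref{l-sum} it
is a solid torus with meridian $\mu$. By Lemma~\ref{l-offer} it offers every
$\eta\in Y$.

\emph{The other slopes.}
The final layerings create only ancestors of $z$, and the only one of these in $J$
is $z=\varphi(\infty)$. By Lemma~\ref{l-offer}, it remains to prove that if
$s\in\Sl(V_1)$ and $t\in\Sl(V_2)$ are finite and $s+t\in J$, then $s+t$ is $z$ or
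some $\varphi(\eta)$. By (\ref{e-torus}) we have $s\in[0,1]$ and $\den s\leq L$,
and there are two cases for $t$.
\begin{itemize}
\item Suppose that $t$ is an ancestor of some $t_\eta$. Both $s+t$ and
$s_\eta+t_\eta$ lie in $J$, so they differ by less than $1/N^2$. If $s=s_\eta$
then $t=t_\eta$, because both have denominator less than $N$. If $s\neq s_\eta$
then $|s-s_\eta|\geq1/L^2$, and so $|t-t_\eta|>1/(2L^2)$. By (F1) this gives
$\den t<2L^2$. Hence $\den(s+t)<2L^3<N$, which is impossible in $J$.

\item Suppose that $t$ is $z$, $1$ or $1-1/i$ for some $i\leq N+1$. If $s=0$ then
$t\in J$, and so $t=z$. If $s>0$ then $s\geq1/L$, and so $t<1-1/L$. This forces
$t=1-1/i$ with $i<L$. Hence $\den(s+t)<L^2$, which is again impossible. \qedhere
\end{itemize}
\end{proof}

\section{The Hardness of Enumeration} \label{s-hard}

We can now prove the main results. Section~\ref{s-reduction} turns an exact cover
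problem into a triangulation. Section~\ref{s-long} divides the basic weightings of
this triangulation into short ones, which are few, and long ones, which exist only
if the problem has a solution. Section~\ref{s-results} draws the conclusions.

\subsection{The Reduction} \label{s-reduction}

An instance of \emph{exact cover by $3$--sets} consists of three-element subsets
$C_1,\ldots,C_h$ of $\{1,\ldots,k\}$. An \emph{exact cover} is a subfamily that
contains each element exactly once. Deciding whether one exists is
$\NP$--complete \cite[Problem~SP2]{gj}.

\begin{algorithm} \label{a-reduce}
Given such an instance, put $m=h+k$ and $B=m+1$. The following steps take
polynomial time, and produce a one-vertex triangulation $\tri$ of the
$3$--sphere of treewidth at most three.
\begin{enumerate}[1.]
\item Let $p_1,\ldots,p_k$ be the $k$ smallest primes greater than $h+3$. Define
subsets of $[0,1)$ by
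\[ Y_j=\Bigl\{0,\ \sum_{i\in C_j}\frac1{p_i}\Bigr\}\quad(1\leq j\leq h),
   \qquad Y_{h+i}=\Bigl\{1-\frac1{p_i}\Bigr\}\quad(1\leq i\leq k). \]
\item For $j=1,\ldots,m$, build the gap block $P_j=G(B+Y_j,0)$.
\item Let $Z_1=P_1$. For $j=2,\ldots,m$, build $Z_j$ as follows. Form
$Z_{j-1}\oplus P_j$. Layer on the edge of slope $1$, creating slope $-1$, and then
on the edge of slope $0$, creating slope $-2$. Change the marking by
$u\mapsto u+2$, so that $Z_j$ is normalised.
\item Put $\eta^*=mB+2(m-1)+k$, and build the gap block
$R=G(\{\eta^*\},\infty)$. Glue $Z_m$ to $R$ to obtain the assembled triangulation
$\tri$.
\end{enumerate}
\end{algorithm}

\begin{proof}
All numerators are polynomial in $m$, so the running time is polynomial by
Theorem~\ref{t-gap}. By Lemma~\ref{l-sum}, each $Z_j$ is a solid torus with
meridian $2(j-1)$. The block $R$ is a solid torus with meridian $\infty$, which is
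at distance $1$ from any integer. Hence $\tri$ triangulates the $3$--sphere.

Root the tree of cells, and assign to each cell its own tetrahedra together with
those of its parent. No two prisms are adjacent, so each of these sets contains at
most four tetrahedra. This shows that the treewidth is at most three.
\end{proof}

We call the prisms and layering cells added in step~3 the \emph{spine}.

\begin{lemma} \label{l-slope}
Every finite slope offered by a block $P_j$ or $Z_j$ is non-negative. The block
$Z_m$ offers $\eta^*$ if and only if there is an exact cover.
\end{lemma}

\begin{proof}
The block $P_j$ offers $B+Y_j\subset[B,B+1)$, and its other finite slopes lie in
$[0,1]$. By Lemma~\ref{l-offer}, for $j\geq2$ the block $Z_j$ offers $2+u+u'$ for
all finite $u\in\Sl(Z_{j-1})$ and $u'\in\Sl(P_j)$, and its other slopes lie in
$\{0,1,2,3,\infty\}$. By induction, $Z_j$ offers every member of
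\[ E_j=jB+2(j-1)+Y_1+\cdots+Y_j, \]
and its other finite slopes lie between $0$ and $(j-1)(B+3)+1$. For $j=m$ this
bound equals $mB+2m-3$, which is less than $\eta^*$. So $Z_m$ offers $\eta^*$
exactly when $k\in Y_1+\cdots+Y_m$.

Choosing a member of each $Y_j$ amounts to choosing a subfamily of the sets $C_j$.
If the element $i$ is covered $n_i$ times, then the resulting sum is
$k+\sum_i(n_i-1)/p_i$. This can equal $k$ only if each $p_i$ divides $n_i-1$.
Since $0\leq n_i\leq h<p_i$, it equals $k$ exactly when every $n_i=1$.
\end{proof}

\subsection{Short and Long Weightings} \label{s-long}

We call a basic weighting of $\tri$ \emph{long} if it has slope $\eta^*$ on the
interface $\partial Z_m=\partial R$, and \emph{short} otherwise. By
Lemma~\ref{l-slope}, if there is no exact cover then every basic weighting is
short.

\begin{lemma} \label{l-short}
Let $w$ be a short basic weighting. Then $w$ does not have a finite slope
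$u\geq2$ on any interface $\partial Z_j$, and $w$ has at most six ends.
\end{lemma}

\begin{proof}
We prove the first claim by downward induction on $j$. It holds for $j=m$, since
the only finite slope $u\geq2$ that $R$ offers is $\eta^*$.

Suppose that $w$ has a finite slope $u\geq2$ on $\partial Z_{j-1}$. On the prism of
$Z_{j-1}\oplus P_j$ it can be neither an end nor vertical, so it is horizontal. By
Lemma~\ref{l-slope}, its outgoing slope is at least $u$. A death in either of the
next two layering cells would have slope $1$ or $0$, so $w$ is a pass on both. Its
slope on $\partial Z_j$ is then finite and at least $u+2$, contrary to the
inductive hypothesis.

Now suppose that $w$ is horizontal on the prism of $Z_{j-1}\oplus P_j$. Its
outgoing slope is finite and non-negative. If $w$ were a pass on both of the next
two cells, its slope on $\partial Z_j$ would be at least $2$. So $w$ has a death in
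one of them, and all of its active cells lie in $Z_j$. It follows that $w$ is
horizontal on at most one prism of the spine.

Shrink each of the gap blocks $P_1,\ldots,P_m,R$ to a point, which becomes a leaf
of the tree of cells. The active subtree now has at most one node of degree three,
and so it meets at most three gap blocks. Each of these contains one prism. Thus
$w$ has at most four horizontal prisms, and at most six ends.
\end{proof}

\begin{lemma} \label{l-long}
If there is an exact cover, then some member of the quadrilateral solution set of
$\tri$ is not of the form $\q(w)$ for any short basic weighting $w$.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be the two layered solid tori inside $R$. Write
$s=s_{\eta^*}$ and $t=t_{\eta^*}$, and let $\Delta_1\subset V_1$ and
$\Delta_2\subset V_2$ be the cells of $s$ and $t$.

Define a balanced weighting $w^*$ on $R$ as follows. It is constant below
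$\Delta_1$ and $\Delta_2$, a birth on these two cells, horizontal on the prism, and
a pass on every other layering cell. Its slope on $\partial R$ is $\eta^*$, so by
Lemma~\ref{l-slope} it extends to a balanced weighting of $\tri$.

The weighting $w^*$ uses the diagonal quadrilateral $Q$ of $\Delta_2$. By
Lemma~\ref{l-vertex}, some member $\q$ of the solution set satisfies
$Q\in\supp\q\subseteq\supp\q(w^*)$. We show that every basic weighting $w$ with
$\q(w)=\q$ is long.

Every end uses a quadrilateral, and $w^*$ uses none below $\Delta_1$ or
$\Delta_2$. So $w$ has no end below these cells, and is therefore inactive there.
Nor has $w$ an end on any other layering cell of $R$ apart from $\Delta_1$ and
$\Delta_2$, since $w^*$ does not use the diagonal quadrilaterals of those cells.

Since $w$ uses $Q$, it is a birth on $\Delta_2$, and it reaches the prism of $R$
with slope $t$. As $t\notin\{0,1,\infty\}$, it is horizontal on this prism. It
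therefore has an end in $V_1$, which can only be the birth on $\Delta_1$. So $w$
leaves the prism with slope $s+t=\varphi(\eta^*)$, and it is a pass on the
remaining cells of $R$. Hence $w$ is long.
\end{proof}

\subsection{The Main Results} \label{s-results}

\begin{theorem} \label{t-main}
\leavevmode
\begin{enumerate}[(i)]
\item Given a triangulation and a list of vectors, it is $\coNP$--complete to
decide whether the list is the quadrilateral solution set of the triangulation.
\item Unless $\Pcl=\NP$, no algorithm computes the quadrilateral solution set in
time polynomial in the number of tetrahedra and the size of this set.
\end{enumerate}
Both statements remain true for one-vertex triangulations of the $3$--sphere of
treewidth at most three.
\end{theorem}

\begin{proof}
The problem in (i) lies in $\coNP$. Indeed, membership of the solution set can be
tested in polynomial time by Lemma~\ref{l-vertex}, and a missing member has
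polynomial size by Cramer's rule.

Given an instance of exact cover by $3$--sets, build $\tri$ by
Algorithm~\ref{a-reduce}. Let $\mathcal L$ be the set of those members of the
quadrilateral solution set that have the form $\q(w)$ for a short basic weighting
$w$. We can compute $\mathcal L$ in polynomial time. To do so, list the basic
weightings with at most six ends (Lemma~\ref{l-global}), discard the long ones,
and apply the test of Lemma~\ref{l-vertex} to the rest. By Lemma~\ref{l-short},
nothing is missed.

If there is no exact cover then every basic weighting is short, and so
$\mathcal L$ is the whole solution set by Lemma~\ref{l-global}. If there is an
exact cover then $\mathcal L$ is not the whole solution set, by
Lemma~\ref{l-long}. This proves (i).

For (ii), suppose that some algorithm computes a solution set of size $K$ within
$f(n,K)$ steps, for a polynomial $f$. Run it on $\tri$ for $f(n,|\mathcal L|)$
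steps. There is no exact cover if and only if it stops within this time and returns
$\mathcal L$. This solves an $\NP$--complete problem in polynomial time.
\end{proof}

In particular, unless $\Pcl=\NP$ there is no enumeration algorithm with polynomial
delay. Nor is there one whose running time is bounded by a polynomial in the input
and output sizes whose degree and coefficients depend on the treewidth.

If we may forbid quadrilateral types, then the short weightings can be removed
altogether. This gives a result in standard coordinates.

\begin{corollary} \label{c-face}
Given a one-vertex triangulation of the $3$--sphere of treewidth at most three and
a set of permitted quadrilateral types, it is $\NP$--hard to decide whether some
normal surface contains a quadrilateral and uses only permitted types.

Consequently, unless $\Pcl=\NP$, no output-polynomial algorithm lists the members
of the standard solution set in which a prescribed set of coordinates vanishes.
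\end{corollary}

\begin{proof}
Call a layering cell of $\tri$ \emph{special} if it is the cell of some $s_\eta$ or
$t_\eta$ in one of the gap blocks. Forbid all quadrilaterals in base cells, and the
diagonal quadrilaterals of all layering cells that are not special. Permit
everything else.

If there is an exact cover, then births on special cells, passes and horizontal
weightings combine to give a long weighting with rational weights that uses only
permitted types. By Lemma~\ref{l-weights}, this yields the required surface.

Suppose that there is no exact cover, but that such a surface exists. By
Lemma~\ref{l-global} there is a basic weighting $w$ that uses only permitted types,
and $w$ is short.

Consider a gap block that contains an active cell. If $w$ is active in $V_1$ or
$V_2$, then its lowest active cell there is a birth on a special cell. The slope
born there cannot die on a later special cell, because the edge covered by that
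cell has smaller denominator. So it reaches the prism. It follows that, on the
prism, $w$ is either horizontal with incoming slopes $s_\eta$ and $t_{\eta'}$, or
an end at the outgoing port. Its outgoing slope is therefore $s_\eta+t_{\eta'}$,
$0$ or $1$.

None of these slopes is $z_-$, $z$ or $z_+$. Indeed, $s_\eta+t_{\eta'}$ equals
$\varphi(\eta')$ if $\eta=\eta'$, and otherwise differs from it by at least
$1/L^2$. The remaining cells of the gap block are passes. So $w$ is active on the
boundary of the gap block, with a slope other than $0$, $1$ and $\infty$.

The layering cells of the spine admit no births or deaths. A finite slope at the
outgoing port of a prism in the spine would thus give a finite slope of at least
$2$ on some $\partial Z_j$, contrary to Lemma~\ref{l-short}. Hence no prism of the
spine is horizontal, and none is an end at its outgoing port. By the previous
paragraph, no $P_j$ is active. A lowest active cell of the spine would have to be
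an end at its outgoing port, so the spine is inactive too. Then $\partial R$ is
inactive, and so $R$ is inactive. This is a contradiction.

For the last claim, note that when there is no exact cover, the list in question
consists of the vertex link alone. We can therefore argue as in
Theorem~\ref{t-main}(ii).
\end{proof}

Finally, Jaco and Sedgwick \cite{js} showed that only finitely many slopes bound
normal surfaces in a one-vertex triangulation with a single torus boundary. This
finite set is hard to describe, even for the simplest such manifold.

\begin{corollary} \label{c-slope}
Given a one-vertex triangulation of the solid torus of treewidth at most three and
a slope on its boundary, it is $\NP$--hard to decide whether some normal surface
has a boundary curve of this slope.
\end{corollary}

\begin{proof}
A normal curve on a one-vertex torus has a component of slope $u$ exactly when the
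state given by its edge weights has slope $u$. The balanced weightings with a given
rational boundary slope are defined by rational linear conditions, so if one exists
then an integral one does. By the proof of Lemma~\ref{l-weights}, the block $Z_m$
therefore contains a normal surface with a boundary curve of slope $\eta^*$ exactly
when it offers $\eta^*$. Now apply Lemma~\ref{l-slope}.
\end{proof}

\section*{Appendix: Notation}

The table below lists the symbols that are used in more than one section.

\begin{center}
\begin{tabular}{l|l|l}
\em Symbol & \em Meaning & \em Introduced in\\
\hline
$\q(w)$ & Quadrilateral vector of a weighting & Definition~\ref{d-weighting}\\
$\den$ & Denominator of a slope & Section~\ref{s-blocks}\\
$a,b,c,d$ & Edges of a layering cell & Definition~\ref{d-block}\\
$a_k,b_k,r$ & Edges of a prism & Definition~\ref{d-block}\\
$X_1\oplus X_2$ & Sum of two blocks & Definition~\ref{d-block}\\
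$\Sl(X)$ & Slopes offered by a block & Definition~\ref{d-offer}\\
$G(Y,\mu)$ & Gap block & Theorem~\ref{t-gap}\\
$V_1,V_2$ & Layered solid tori in a gap block & Proof of Theorem~\ref{t-gap}\\
$s_\eta,t_\eta,\varphi,z,z_\pm,L$ & Parameters of a gap block &
  Proof of Theorem~\ref{t-gap}
\end{tabular}
\end{center}

\end{document}
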